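\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\EOE}{\hfill$\blacktriangle$}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence of iterated Aluthge transforms\\ in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
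\maketitle

\begin{abstract}
Let $T=U|T|$ belong to a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\Delta(T)=|T|^{1/2}U|T|^{1/2}$ be its Aluthge transform. Dykema and Schultz conjectured that $\Delta^n(T)$ converges strongly to a normal operator with the same Brown measure as $T$. Call $T$ \emph{tame} if $z\mapsto\|\log|T-z|\,\|_p^p$ is locally integrable for some $p>1$; for $p=1$ this always holds. For tame $T$ with $\log|T|\in L^4(\tau)$, we prove the conjecture when the spectrum contains no radial segment. With no condition on the spectrum, we prove that the unitary polar factors of the iterates converge, and that the conjectured convergence holds if the two polar decompositions are used alternately or at random. We also prove that Haagerup's flow converges strongly for every tame operator. All $R$-diagonal operators, DT-operators, free circular perturbations and polynomials in free semicircular variables are tame.
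\end{abstract}

\section{Introduction.}

Given a Hilbert space operator with polar decomposition $T=U|T|$, and $\la\in(0,1)$, the $\la$-Aluthge transform of $T$ is
\[
\Delta_\la(T)=|T|^\la U|T|^{1-\la}.
\]
The map $\Delta=\Delta_{1/2}$ comes from \cite{Al}, and the question whether its iterates converge comes from Jung, Ko and Pearcy \cite{JKP}. For matrices it was answered by Antezana, Pujals and Stojanoff by means of stable manifolds. They treated diagonalizable matrices in \cite{APS1}, diagonalizable matrices with arbitrary $\la$ in \cite{APS2}, and all matrices in \cite{APS3}. A recent preprint of Bala \cite{Ba} deals with compact operators. For general operators there are divergent weighted shifts \cite{CJL}.

Finite von Neumann algebras share with matrix algebras a trace, a determinant and an eigenvalue distribution, the Brown measure $\mu_T$. In this setting Dykema and Schultz \cite{DS} proposed the following statement.

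\begin{conj}
If $T$ belongs to a von Neumann algebra with a faithful normal tracial state, then $\Delta^n(T)$ converges in $\|\cdot\|_2$ to a normal operator whose Brown measure is $\mu_T$.
\end{conj}

\noindent They proved it for weighted translations in crossed products $L^\infty(X)\rtimes\mathbb Z$, where the moduli of all the iterates commute. There is a parallel problem in continuous time. Haagerup showed that the solution of
\begin{equation}\label{flow}
X'=[[X^*,X],X],\qquad X(0)=T,
\end{equation}
tends in $*$-distribution to a normal operator (see \cite[Section 2]{HS}), and Izumi \cite{Iz} recently proved that the solution itself converges when $T$ is a matrix.

In this paper we obtain strong convergence without any hypothesis of commutativity or compactness. We call $T$ {\bf tame} if $z\mapsto\|\log|T-z|\,\|_p^p$ is locally integrable for some $p>1$. Every operator satisfies this condition with $p=1$. We prove the following results, in which each limit operator is normal with Brown measure $\mu_T$.
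\begin{enumerate}
\item If $T$ is tame and $\log|T|\in L^4$, then the Conjecture holds provided that $\sigma(T)$ contains no segment of a ray from the origin. Under one more integrability condition, $\sigma(T)$ can be replaced by $\supp\mu_T$ (Theorem \ref{DSthm}). If $T$ is tame and $\sigma(T)$ has zero area, the Conjecture holds for almost every translate $T-z$.
\item If $T$ is tame and $\log|T|\in L^4$, then, {\bf whatever the spectrum}, the unitary polar factors of $\Delta^n(T)$ converge. So does the sequence obtained by applying alternately $\Delta_\la$ and its counterpart $\nabla_\la$ for the decomposition $T=|T^*|U$. For $\la=1/2$ almost every sequence of choices between $\Delta$ and $\nabla$ gives a convergent sequence, and its terms are explicit unitary conjugates of $\Delta^n(T)$ (Theorem \ref{twosided}).
\item The flow \eqref{flow} converges for every tame $T$ (Theorem \ref{flowthm}).
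\end{enumerate}
Items 2 and 3 apply to Voiculescu's circular operator $c$, to $X+\eps c$ for an arbitrary $X$ that is $*$-free from $c$, and to every nonconstant polynomial in free semicircular variables. Item 1 applies to invertible DT-operators whose spectrum has no radial segment, and it contains the theorem of \cite{APS3} for invertible matrices and $\la=1/2$. We do not decide the Conjecture in general. In particular, we do not prove that the moduli $|\Delta^n(c)|$ converge.

The argument of \cite{APS2} rests on a contraction constant $k_{D,\la}<1$, which tends to $1$ as two eigenvalues approach each other. It is therefore unavailable for continuous spectrum, and we replace it by two estimates that involve neither the dimension nor spectral gaps. The first is a version of Henrici's inequality \cite{He}. It bounds the departure from normality by the trace norm of the self-commutator and a term that measures the small singular values of $T-z$. It forces the departure from normality to decay at a polynomial rate. The second uses the nonpositive curvature of the cone of positive operators, on which $\Delta_\la$ induces a nonexpansive map. When two orbits of this map stay at almost constant distance, the operator that joins them almost commutes with the iterates. This gains a factor $n^{-1/2}$ over the obvious bound for the increments. Similar convexity arguments are classical for the harmonic map heat flow.

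Section 2 contains the background. In section 3 we study the departure from normality and the flow \eqref{flow}. In section 4 we state the second estimate, Theorem \ref{key}, and derive the convergence theorems from it. Section 5 gives examples of tame operators, and section 6 proves Theorem \ref{key}.

\section{Preliminaries.}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\|X\|$ for the operator norm and $\|X\|_p=\tau(|X|^p)^{1/p}$. On bounded sets, convergence in $\|\cdot\|_1$, in $\|\cdot\|_2$ and in the $*$-strong topology are equivalent, and this is what we mean by convergence. In a polar decomposition $X=U|X|$ we take $U\in\cM$ unitary. If $X$ is injective, $U$ is unique and is denoted by $U(X)$. Unitary equivalence is always implemented inside $\cM$. Area measure on $\C$ is denoted by $dz$. The positive constants $C$ and $c$ may change from line to line. The convergence statements are invariant under scaling, so in their proofs we assume $\|T\|\le1$.

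\subsection{Singular numbers and Brown measure}

The closed densely defined operators affiliated with $\cM$ form a $*$-algebra, in which every injective element is invertible. For such an $S$ let $d_S(t)=\tau(1_{(t,\infty)}(|S|))$. By \cite{FK}, $d_S\le d_{S'}$ if $0\le S\le S'$, and
\begin{equation}\label{distr}
d_{S+S'}(t+t')\le d_S(t)+d_{S'}(t'),\qquad d_{SS'}(tt')\le d_S(t)+d_{S'}(t').
\end{equation}
The singular number function $s_X$ on $(0,1)$ satisfies $\tau f(|X|)=\int_0^1f(s_X)$ and $|\tau(X^*X')|\le\int_0^1s_Xs_{X'}$. Hence
\begin{equation}\label{mirsky}
\|s_X-s_{X'}\|_{L^2(0,1)}\le\|X-X'\|_2 .
\end{equation}

We use the following facts from \cite{Br}. The Brown measure $\mu_T$ is the unique probability measure on $\sigma(T)$ such that $\tau\log|T-z|=\int\log|w-z|\,d\mu_T(w)$ for all $z$. For normal $T$ it is the spectral distribution. It satisfies $\mu_{AB}=\mu_{BA}$, the polynomial spectral mapping theorem, and
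\[
\dep(T)^2:=\|T\|_2^2-\int|w|^2\,d\mu_T(w)\ge0 .
\]
The number $\dep(T)$ is the \emph{departure from normality}. Also $\tau\log|AB|=\tau\log|A|+\tau\log|B|$, and $\tau\log|F(\zeta)|$ is subharmonic when $F$ is holomorphic with values in $\cM$. Integrating the formula that defines $\mu_T$ gives, for $\rho\ge\|T\|$,
\begin{equation}\label{moment}
\int_{|z|\le\rho}\big(\tau\log|T-z|^2-\log|z|^2\big)\,dz=\pi\int|w|^2\,d\mu_T(w).
\end{equation}

\begin{lem}\label{subh}
If $F$ is holomorphic with values in $\cM$ and $a\in\R$, then $\tau(\log|F(\zeta)|-a)_+$ is continuous and subharmonic.
\end{lem}
\begin{proof}
Continuity is clear, and we may take $a=0$. For a projection $e$ and a unitary $V$,
\[
\tau\log|eVFe+1-e|\le\tau\log^+|eVFe|\le\tau\log^+|F|.
\]
Equality holds if $VF=|F|$ and $e=1_{(1,\infty)}(|F|)$. So the function is a continuous supremum of subharmonic functions.
\end{proof}

\subsection{$\la$-Aluthge transforms}

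\begin{defn}
For $X=U|X|\in\cM$ and $\la\in(0,1)$ we put
\[
\nabla_\la(X)=\Delta_\la(X^*)^*=|X^*|^{1-\la}U|X^*|^\la,\qquad\Theta_\la=\nabla_\la\circ\Delta_\la .
\]
The subscript is omitted when $\la=1/2$. The map $\nabla$ is Yamazaki's $*$-Aluthge transform \cite{Ya}.\EOE
\end{defn}

These maps commute with unitary conjugations. They are norm continuous, because $\Delta_\la(X)$ is the limit of $(|X|+\eps)^\la X(|X|+\eps)^{-\la}$, uniformly on bounded sets. Moreover
\begin{equation}\label{conj}
\nabla(X)=U\Delta(X)U^* .
\end{equation}
Thus any word of length $n$ in $\Delta$ and $\nabla$ sends $X$ to a unitary conjugate of $\Delta^n(X)$. Versions of the next proposition for norms are known, see \cite{FJKP} and \cite{AMS}.

\begin{prop}\label{basic}
Let $X\in\cM$, and let $X_1$ be $\Delta_\la(X)$ or $\nabla_\la(X)$. Put $q(X)=\|\,|X|-|X^*|\,\|_2$. Then:
\begin{enumerate}
\item $\mu_{X_1}=\mu_X$ and $\|X_1\|\le\|X\|$.
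\item If $\tau\log|X-z|>-\infty$ and $\phi:\R\to\R$ is convex, then $\tau\phi(\log|X_1-z|)\le\tau\phi(\log|X-z|)$.
\item $\|X_1-X\|_2\le q(X)$ and $\|X\|_2^2-\|X_1\|_2^2\ge\min(\la,1-\la)\,q(X)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By taking adjoints, it suffices to treat $\Delta_\la$. Let $P=|X|$ and $Q=|X^*|$. Item 1 follows from the definition and $\mu_{AB}=\mu_{BA}$.

If $X$ is invertible, $F(\zeta)=P^\zeta XP^{-\zeta}-z$ is bounded on the strip $0\le\re\zeta\le1$. Its boundary values are unitarily equivalent to $X-z$, because $PXP^{-1}=U^*XU$. Lemma \ref{subh} and the maximum principle give item 2 for $\phi(t)=(t-a)_+$. By norm continuity this extends to all $X$. The laws of $\log|X_1-z|$ and $\log|X-z|$ have the same finite mean by item 1, so the inequality follows for every convex $\phi$.

Let $\nu$ be the probability measure with $\tau(f(P)g(Q))=\int f(x)g(y)\,d\nu(x,y)$. Then $q(X)^2=\int(x-y)^2d\nu$. Since $X_1=P^\la Q^{1-\la}U$ and $X=QU$,
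\[
\|X_1-X\|_2^2=\int(x^\la y^{1-\la}-y)^2d\nu,\qquad
\|X\|_2^2-\|X_1\|_2^2=\int\big(\la x^2+(1-\la)y^2-x^{2\la}y^{2-2\la}\big)d\nu .
\]
The first integrand is at most $(x-y)^2$. For $\la\le1/2$ the second is at least $\la(x-y)^2$, since $2\la xy+(1-2\la)y^2\ge x^{2\la}y^{2-2\la}$. The case $\la\ge1/2$ is symmetric.
\end{proof}

\subsection{The cone of positive operators}

The positive invertible elements of $\cM$ carry the metric
\[
\delta(S_1^*S_1,S_2^*S_2)=\|\log|S_2S_1^{-1}|\,\|_2\qquad(S_1,S_2\text{ invertible}).
\]
The maps $H\mapsto S^*HS$ are isometries, and $H\#_tK=H^{1/2}(H^{-1/2}KH^{-1/2})^tH^{1/2}$ is the geodesic from $H$ to $K$. This space is nonpositively curved (see \cite{AL} and \cite[Section 5]{BHL}), and we need the following forms of that fact:
\begin{gather}
\|\log H-\log K\|_2\le\delta(H^2,K^2),\label{emi}\\
\delta(H\#_tK,H'\#_tK')\le(1-t)\,\delta(H,H')+t\,\delta(K,K'),\label{convex}\\
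\delta(H',H\#_tK)^2\le(1-t)\,\delta(H',H)^2+t\,\delta(H',K)^2-t(1-t)\,\delta(H,K)^2.\label{cat}
\end{gather}

\subsection{Tame operators}

\begin{defn}
An operator $T\in\cM$ is \emph{tame} if $z\mapsto\|\log|T-z|\,\|_p^p$ is locally integrable on $\C$ for some $p>1$. It is \emph{strongly tame} if, for some $\beta\in(0,1]$,
\[
\int_\C\tau\big(1_{[0,t]}(|T-z|)\big)\,dz=O(t^\beta)\qquad(t\to0).
\]
Clearly, strongly tame operators are tame.\EOE
\end{defn}

Both properties will be used through the function
\[
\kappa_T(\eta)=\int_{|z|\le2}\tau\log\big(1+\eta^2|T-z|^{-2}\big)\,dz .
\]
For $u\ge1$, the quantity $\log(1+e^{2(x-u)})$ is at most $e^{-u}$ if $x\le u/2$, and at most $Cx^pu^{1-p}$ otherwise. Hence $\kappa_T(e^{-u})=O(u^{1-p})$ if $T$ is tame. If $T$ is strongly tame, integration by parts gives $\kappa_T(\eta)=O(\eta^\beta)$. By Proposition \ref{basic}, the maps $\Delta_\la$ and $\nabla_\la$ preserve tameness and do not increase $\kappa$.

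\section{The departure from normality}

\subsection{A dimension-free Henrici inequality}

We start with an operator form of the diamagnetic inequality for magnetic Laplacians.

\begin{lem}\label{dia}
Let $A,B\in\cM$ be selfadjoint, and let $K(z)=(A-x)^2+(B-y)^2$ for $z=x+iy$. Then $\int_\C e^{-tK(z)}dz\le\pi/t$, as operators, for every $t>0$.
\end{lem}
\begin{proof}
Let $\xi_j,\xi_j'$ $(1\le j\le m)$ be independent centered Gaussian variables of variance $2t/m$. Then
\[
\Pi_m(z):=\big(e^{-t(A-x)^2/m}e^{-t(B-y)^2/m}\big)^m=\mathbb E\big[e^{-i(x\sum\xi_j+y\sum\xi'_j)}\,V\big],
\]
where $V=\prod_je^{i\xi_jA}e^{i\xi'_jB}$ is unitary and does not depend on $z$. The Fourier transform of $e^{-\eps|z|^2}$ is positive. So the norm of $\int e^{-\eps|z|^2}\Pi_m(z)\,dz$ is at most its value for $A=B=0$, which is $\pi/(t+\eps)$. Let $m\to\infty$, using the Lie product formula, and then let $\eps\to0$.
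\end{proof}

\begin{thm}\label{henrici}
There is an absolute constant $C$ such that, if $\|T\|\le1$ and $0<\eta\le1/2$,
\[
\dep(T)^2\le C\Big(\|T^*T-TT^*\|_1\log^2\frac1\eta+\kappa_T(\eta)+\eta^2\Big).
\]
\end{thm}
\begin{proof}
Write $T=A+iB$, $X=T-z$ and $D=T^*T-TT^*$, and let $K=K(z)$ be as in Lemma \ref{dia}. Then $\|D\|\le1$ and
\[
X^*X=K+D/2,\qquad XX^*=K-D/2,\qquad(|z|-1)_+^2\le K\le(|z|+1)^2 .
\]
For $s>0$ put
\[
\Phi(s)=\lim_{\rho\to\infty}\int_{|z|\le\rho}\big(\tau\log(K+s)-\log(|z|^2+s)\big)\,dz .
\]

\emph{Step 1: $\Phi(s)\ge\pi\|T\|_2^2$.} We have $K+s=(|z|^2+s)(1+W)$, where
\[
W=\frac{A^2+B^2-2xA-2yB}{|z|^2+s},\qquad\|W\|\le3(|z|^2+s)^{-1/2}\quad(s\ge1).
\]
For large $s$, expand $\log(1+W)$ to second order. The mean of $\tau\log(1+W)$ over a circle centered at $0$ is
\[
\frac{s\,\|T\|_2^2}{(|z|^2+s)^2}+O\big((|z|^2+s)^{-3/2}\big).
\]
So $\Phi(s)$ exists for large $s$ and tends to $\pi\|T\|_2^2$ as $s\to\infty$. For $0<s<s'$, Frullani's integral and Lemma \ref{dia} give
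\[
\Phi(s')-\Phi(s)=\int_0^\infty\frac{e^{-ts}-e^{-ts'}}{t}\int_\C\big(\tau e^{-tK}-e^{-t|z|^2}\big)\,dz\,dt\le0 .
\]
Fubini's theorem applies because the bounds on $K$ give $\int|\tau e^{-tK}-e^{-t|z|^2}|\,dz\le C(1+t^{-1/2})$. This shows that $\Phi(s)$ exists for all $s>0$ and proves the claim.

\emph{Step 2.} Take $s=\eta^2$ and subtract \eqref{moment}. We get $\pi\dep(T)^2\le I_1+I_2$, where
\begin{align*}
I_1&=\int_\C\big(\tau\log(K+s)-\tau\log(X^*X+s)\big)\,dz,\\
I_2&=\int_\C\big(\tau\log(1+s|X|^{-2})-\log(1+s|z|^{-2})\big)\,dz .
\end{align*}
For $|z|\ge2$ the integrand of $I_2$ is $O(s|z|^{-3})$, since $|z|-1\le|X|\le|z|+1$. Hence $I_2\le\kappa_T(\eta)+Cs$.

\emph{Step 3.} Let $Z=\frac12(K+s)^{-1/2}D(K+s)^{-1/2}$. The operators $X^*X$ and $XX^*$ have the same distribution. So the integrand of $I_1$ equals both $-\tau\log(1+Z)$ and $-\tau\log(1-Z)$, and therefore it equals $-\frac12\tau\log(1-Z^2)$. Note that $\|Z\|_1\le\frac12\tau(|D|(K+s)^{-1})$.

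For $|z|\ge2$ we have $\|Z\|\le\frac12(|z|-1)^{-2}$. There the integrand is at most $\tau(Z^2)\le\|D\|_1(|z|-1)^{-4}$, and this region contributes at most $C\|D\|_1$.

Now let $|z|\le2$. From $K+s\le X^*X+s+\frac12\le s^{-1}(X^*X+s)$, and the same bound with $XX^*$, we get $1\pm Z\ge s$. Thus $\|Z\|\le1-s$, and by convexity
\[
-\log(1-Z^2)\le-\log(1-|Z|)\le2\log(1/s)\,|Z| .
\]
Finally, $(K+s)^{-1}\le1+\int_0^\infty(e^{-ts}-e^{-t})e^{-tK}dt$, so Lemma \ref{dia} gives
\[
\int_{|z|\le2}(K+s)^{-1}dz\le4\pi+\pi\log(1/s).
\]
Altogether $I_1\le C\|D\|_1\log^2(1/s)$.
\end{proof}

\subsection{Rate of decay}

\begin{prop}\label{decay}
Let $T$ be a tame contraction. Let $X_n\in\cM$ be contractions such that $\mu_{X_n}=\mu_T$, $\kappa_{X_n}\le\kappa_T$ and, for some $c>0$,
\[
\|X_n\|_2^2-\|X_{n+1}\|_2^2\ge c\,\|[X_n^*,X_n]\|_1^2\qquad(n\ge0).
\]
\begin{enumerate}
\item There is $\alpha>0$ such that $\dep(X_n)^2=O(n^{-\alpha})$.
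\item If $T$ is strongly tame, then $\dep(X_n)^2=O(n^{-1}\log^4n)$.
\item If $n_k\to\infty$ and $\omega$ is a free ultrafilter, the element $N=(X_{n_k})_k$ of the tracial ultrapower $\cM^\omega$ is normal and $\mu_N=\mu_T$. In particular, this holds for $\lim X_n$ if it exists.
\end{enumerate}
The hypotheses hold if $X_0=T$ and each $X_{n+1}$ is either $\Delta_\la(X_n)$ or $\nabla_\la(X_n)$.
\end{prop}
\begin{proof}
Let $E_n=\dep(X_n)^2$, a nonincreasing sequence in $[0,1]$. By Theorem \ref{henrici},
\begin{equation}\label{loj}
E_k\le C\big((E_k-E_{k+1})^{1/2}\log^2(1/\eta)+\kappa_T(\eta)+\eta^2\big).
\end{equation}
Some $k<n$ satisfies $E_k-E_{k+1}\le1/n$. Taking $\eta=\exp(-n^{1/8})$ proves item 1.

For item 2, take for $\eta$ a negative power of $n$ such that the last two terms of \eqref{loj} contribute at most $1/n$. If $E_n>2/n$, then $E_k-E_{k+1}\ge cE_k^2/\log^4n$ for all $k<n$. Hence $1/E_{k+1}-1/E_k\ge c/\log^4n$, and $1/E_n\ge cn/\log^4n$.

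In item 3, $N$ is normal because $\|[X_n^*,X_n]\|_1\to0$. For every $s>0$,
\[
\tau\log(|N-z|^2+s)=\lim_\omega\tau\log(|X_{n_k}-z|^2+s)\ge\tau\log|T-z|^2 .
\]
So $\tau\log|N-z|\ge\tau\log|T-z|$. By item 1, the measures $\mu_N$ and $\mu_T$ give $|w|^2$ the same integral. By \eqref{moment} their potentials agree almost everywhere, so $\mu_N=\mu_T$.

The last assertion follows from Proposition \ref{basic}, since $\|[X^*,X]\|_1\le2q(X)$ for a contraction $X$.
\end{proof}

\subsection{Haagerup's flow}

Equation \eqref{flow} has a unique solution on $[0,\infty)$. It stays in the similarity orbit of $T$, and $\|X(t)\|\le\|T\|$ (see \cite[Section 2]{HS} and \cite{Iz}).

\begin{thm}\label{flowthm}
If $T$ is tame, the solution of \eqref{flow} converges to a normal operator $N$ with $\mu_N=\mu_T$. If $T$ is strongly tame, then $\|X(t)-N\|_2=O(t^{-1/2}\log^2t)$.
\end{thm}
\begin{proof}
Let $D=[X^*,X]$ and $E=\dep(X)^2$. For $s>0$ let $G=(|X-z|^2+s)^{-1}$ and $\tilde G=(|(X-z)^*|^2+s)^{-1}$. Differentiation gives
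\[
E'=-2\|D\|_2^2,\qquad(\|D\|_2^2)'=-4\|X'\|_2^2,
\]
\[
\big(\tau\log(|X-z|^2+s)\big)'=2s\,\tau\big(D(G-\tilde G)\big)=-2s\,\tau(DGD\tilde G)\le0 .
\]
Since $\mu_{X(t)}=\mu_T$, the last formula shows that $\kappa_{X(t)}\le\kappa_T$. Since $\|X'\|_2\le2\|D\|_2$, the first two show that $E(n)-E(n+1)\ge2e^{-16}\|D(n)\|_2^2$. So Proposition \ref{decay} applies to the sequence $X(n)$.

As $\|D\|_2$ is nonincreasing, $2t\|D(2t)\|_2^2\le E(t)$. Therefore
\[
\Big(\int_{2t}^{4t}\|X'\|_2\Big)^2\le2t\int_{2t}^{4t}\|X'\|_2^2\le\frac t2\,\|D(2t)\|_2^2\le\frac{E(t)}4 .
\]
Sum over dyadic intervals and use Proposition \ref{decay}.
\end{proof}

\begin{rem}
The power $t^{-1/2}$ cannot be improved, since it is the exact rate for a $2\times2$ Jordan block \cite{Iz}.\EOE
\end{rem}

\section{Convergence}

\subsection{The main estimate}

We use the notation
\[
r(X)=\|\log|X|\,\|_2,\qquad v(X)=\|U(\Delta X)-U(X)\|_1,\qquad\dist(X,X')=\inf_{V}\|X-VX'V^*\|_2,
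\]
where $X$ is injective in the first two formulas and $V$ runs over the unitaries of $\cM$. The next theorem is proved in section \ref{proofsec}. The rest of this section is devoted to its consequences.

\begin{thm}\label{key}
Let $\la\in(0,1)$. There is a constant $C$, depending only on $\la$, with the following properties.
\begin{enumerate}
\item If $X,S\in\cM$, $S$ is invertible and $X'=SXS^{-1}$, then
\[
\sum_{n\ge0}\dist\big(\Delta_\la^n(X),\Delta_\la^n(X')\big)^2\le C\max(\|X\|,\|X'\|)^2\,r(S)^2 .
\]
\item Let $T$ be an invertible contraction, $Z_k=\Theta_\la^k(T)$ and $\eps_m=r(Z_m)^2-r(Z_{2m})^2$ for $m\ge1$. Then
\[
\sum_{k=2m}^{4m-1}\|Z_{k+1}-Z_k\|_1\le C(\eps_m^{1/2}+\eps_m).
\]
\item If $\la=1/2$, the bound of item 2 also holds for $\sum_{k=2m}^{4m-1}v(Z_k)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{summable}
Let $T$ be a tame contraction with $\log|T|\in L^4$, and let $T_n=\Delta^n(T)$. Then the series
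\[
\sum_k\|\Theta_\la^{k+1}(T)-\Theta_\la^k(T)\|_1,\qquad\sum_n\|\Theta(T_n)-T_n\|_1,\qquad\sum_nv(T_n)
\]
converge.
\end{cor}
\begin{proof}
First we extend items 2 and 3 of Theorem \ref{key} to $T$. Apply them to $T^{(t)}=U\max(|T|,t)$ and let $t\to0$. Each $\Theta_\la^k(T^{(t)})$ tends in norm to $Z_k=\Theta_\la^k(T)$. By Proposition \ref{basic}, the logarithms of their moduli are bounded in $L^4$, so the values of $r$ converge. The values of $v$ converge because $U(\cdot)$ is continuous from the norm topology to $\|\cdot\|_2$ at injective operators.

For $b>0$, the function $\frac12e^{2(t+b)}+(t+b)_-^2-t^2$ is convex. By Proposition \ref{basic}, for all $m'\ge m$,
\begin{equation}\label{rdrop}
r(Z_m)^2-r(Z_{m'})^2\le\tfrac12e^{2b}\dep(Z_m)^2+\tau(\log|T|+b)_-^2 .
\end{equation}
The last term is at most $b^{-2}\|\log|T|\,\|_4^4$. Take $b=\frac\alpha4\log m$, with $\alpha$ as in Proposition \ref{decay}. Then the right side of \eqref{rdrop} is $O(1/\log^2m)$. Thus $\sum_{j\ge J}\eps_{2^j}=O(J^{-2})$, and the Cauchy--Schwarz inequality gives $\sum_{j=J}^{2J-1}\eps_{2^j}^{1/2}=O(J^{-1/2})$. Summing over $J=1,2,4,\dots$ shows that $\sum_j\eps_{2^j}^{1/2}<\infty$. So the first series converges.

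For $\la=1/2$, the operator $T_{2k}$ is unitarily equivalent to $Z_k$ by \eqref{conj}. Hence the even terms of the other two series are summable. For the odd terms, replace $T$ by $\Delta(T)$, which satisfies the same hypotheses.
\end{proof}

\subsection{Operators with arbitrary spectrum}

\begin{thm}\label{twosided}
Let $T$ be tame, with $\log|T|\in L^4$.
\begin{enumerate}
\item The unitaries $U(\Delta^n(T))$ converge.
\item For every $\la\in(0,1)$, the sequence $T,\ \Delta_\la T,\ \nabla_\la\Delta_\la T,\ \Delta_\la\nabla_\la\Delta_\la T,\dots$ converges to a normal operator $N_\la$ with Brown measure $\mu_T$. If $T$ is invertible and strongly tame, then $\|\Theta_\la^k(T)-N_\la\|_1=O(k^{-1/2}\log^2k)$.
\item Let $X_0=T$, and let $X_{n+1}$ be $\Delta(X_n)$ or $\nabla(X_n)$ according to independent tosses of a fair coin. Almost surely, $X_n$ converges to a normal operator with Brown measure $\mu_T$.
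\end{enumerate}
\end{thm}
\begin{proof}
The limits in items 2 and 3 are identified by Proposition \ref{decay}. Item 1 and the convergence of $Z_k=\Theta_\la^k(T)$ follow from Corollary \ref{summable}. By Proposition \ref{basic}, $\|\Delta_\la Z_k-Z_k\|_2\le q(Z_k)\to0$, so the whole sequence in item 2 converges. If $T$ is invertible and strongly tame, fix $b>\log\|T^{-1}\|$ in \eqref{rdrop}. Then $\eps_m=O(m^{-1}\log^4m)$, and Theorem \ref{key} gives the rate.

For item 3, let $X=UP=QU$ be the two polar decompositions of an injective contraction. Put $V=U(\Delta X)U^*$ and $R=U|\Delta X|U^*$. Then $P^{1/2}Q^{1/2}=VR$ and $\|V-1\|_1=v(X)$. Hence
\begin{equation}\label{binormal}
\|[P^{1/2},Q^{1/2}]\|_1=\|VR-RV^*\|_1\le2v(X),
\end{equation}
and
\[
\tau\big((P^{1/2}-Q^{1/2})^2\big)=2\tau(P)-2\tau(VR)\le2\big(\|X\|_1-\|\Delta X\|_1+v(X)\big).
\]
Since $X+U^*XU-2\Delta X=\big((P^{1/2}-Q^{1/2})^2-[P^{1/2},Q^{1/2}]\big)U$, it follows that
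\[
b(X):=\big\|\Delta X-\tfrac12(X+U^*XU)\big\|_1\le\|X\|_1-\|\Delta X\|_1+2v(X).
\]
Thus $\sum_nb(T_n)<\infty$, where $T_n=\Delta^n(T)$. Let $U_1=U(\Delta X)$. By \eqref{conj}, the $L^1$ distance from $\Theta X$ to $\frac12(\Delta X+U_1(\Delta X)U_1^*)$ is $b(\Delta X)$. Replacing $U_1$ by $U$, we obtain
\[
\big\|\tfrac12(\Delta X+\nabla X)-X\big\|_1\le\|\Theta X-X\|_1+b(\Delta X)+v(X).
\]
Now write
\[
X_{n+1}-X_n=\big(\tfrac12(\Delta X_n+\nabla X_n)-X_n\big)\pm\tfrac12(\Delta X_n-\nabla X_n).
\]
Since $X_n$ is unitarily equivalent to $T_n$, the first terms form an absolutely convergent series in $L^1$. The second terms are martingale differences in the Hilbert space $L^2(\cM)$. Their norms are at most $q(T_n)$, and $\sum q(T_n)^2<\infty$ by Proposition \ref{basic}. So their series converges almost surely.
\end{proof}

\subsection{The Dykema--Schultz conjecture}

By item 1 of Theorem \ref{twosided}, only a motion in the radial direction can prevent $\Delta^n(T)$ from converging. We show that gaps in the spectrum stop this motion, even when they are gaps only in the following weak sense.

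\begin{defn}
A \emph{radial segment} is a set $\{tw:a\le t\le b\}$ with $w\ne0$ and $0<a<b$. We denote by $\sigma_0(T)$ the complement of the largest open set that is disjoint from $\supp\mu_T$ and on which $z\mapsto\|\log|T-z|\,\|_4^4$ is locally integrable.\EOE
\end{defn}

We always have $\supp\mu_T\subseteq\sigma_0(T)\subseteq\sigma(T)$. If $T$ is tame with $p=4$, then $\sigma_0(T)=\supp\mu_T$.

\begin{lem}\label{gap}
Let $T\in\cM$ and $z_0\notin\sigma_0(T)$. There is $\gamma>0$ such that
\[
\sum_n\tau\big(1_{[0,\gamma)}(|\Delta^n(T)-z_0|)\big)<\infty .
\]
\end{lem}
\begin{proof}
\emph{Step 1: negative powers.} Choose $\rho_0>0$ such that $|z-z_0|>\rho_0$ on $\supp\mu_T$ and $\|\log|T-z|\,\|_4^4$ is integrable on the circle $|z-z_0|=\rho_0$. Let $X=(T-z_0)/\rho_0$. For an affiliated operator $S$ put
\[
\ell_s(S)=\tau(\log|S|-s)_+=\int_s^\infty d_S(e^t)\,dt .
\]
Let $g(s)$ be the mean of $\ell_s((X-\zeta)^{-1})$ over $|\zeta|=1$. By the choice of $\rho_0$, we have $\int_0^\infty s^2g(s)\,ds<\infty$.

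The support of $\mu_{X^m}$ misses the closed unit disc, so $\tau\log|X^m-w|$ is harmonic near that disc. By Lemma \ref{subh},
\[
\ell_s\big((X^m-w)^{-1}\big)=\tau(\log|X^m-w|+s)_+-\tau\log|X^m-w|-s
\]
is subharmonic there. For $|w|=1$ we have $(X^m-w)^{-1}=\frac1m\sum_{\zeta^m=w}\zeta^{1-m}(X-\zeta)^{-1}$. The mean value inequality and \eqref{distr} now give $\ell_s(X^{-m})\le m\,g(s)$. Put $\rho=e^{-2}\rho_0$ and $A=(T-z_0)/\rho=e^2X$. Then
\[
\Gamma:=\sum_{m\ge1}\big\|\log^+(e^m|A^{-m}|)\big\|_2^2=\sum_{m\ge1}2\int_m^\infty\ell_s(X^{-m})\,ds\le2\int_0^\infty s^2g(s)\,ds<\infty .
\]

\emph{Step 2: a change of inner product.} We use a bounded version of the usual Lyapunov inner product. Fix $\eps>0$, and define $H_0=1$ and $H_{j+1}=1+(AH_j^{-1}A^*+\eps)^{-1}$. This sequence is increasing and bounded by $1+1/\eps$. Its strong limit satisfies $H=1+(AH^{-1}A^*+\eps)^{-1}$.

For every positive invertible $K$ one has
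\begin{equation}\label{ric}
A^*(AK^{-1}A^*+\eps)^{-1}A\le K .
\end{equation}
By induction, $H_j\le\sum_{m=0}^j|A^{-m}|^2$. Since $\sum_{m\ge0}e^{-2m}<2$, \eqref{distr} gives
\[
d_{H_j}(2e^{2t})\le\sum_{m\ge1}d_{e^mA^{-m}}(e^t)\qquad(t\ge0).
\]
Multiply by $2t$, integrate, and let $j\to\infty$. It follows that $S=H^{1/2}$ satisfies $r(S)\le\Gamma^{1/2}+1$ for every $\eps$.

Let $A_\eps=SAS^{-1}$. By \eqref{ric}, $A^*HA\le A^*A+H$, so $\|A_\eps\|^2\le\|A\|^2+1$. Moreover
\[
A_\eps A_\eps^*=S\big((H-1)^{-1}-\eps\big)S\ge1-\eps H .
\]
Hence $\tau(1_{[0,1/2)}(|A_\eps|))\le d_H(3/(4\eps))$, which tends to $0$ with $\eps$ because $r(S)$ is bounded. By \eqref{distr}, $\log^+|A_\eps^{-1}|$ is bounded in $L^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{vanish}
\tau(-\log2-\log|A_\eps|)_+\longrightarrow0\qquad(\eps\to0).
\end{equation}

\emph{Step 3: comparison.} Let $T_\eps=STS^{-1}=z_0+\rho A_\eps$, and put $f(x)=(\rho/4-x)_+$ and $\phi(t)=(\log(\rho/2)-t)_+$. Then $\phi$ is convex and $f(x)^2\le C\phi(\log x)$. By Proposition \ref{basic} and \eqref{vanish}, $\|f(|\Delta^n(T_\eps)-z_0|)\|_2\to0$ as $\eps\to0$, for each $n$. By \eqref{mirsky}, Fatou's lemma and item 1 of Theorem \ref{key},
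\[
\sum_n\|f(|\Delta^n(T)-z_0|)\|_2^2\le\liminf_{\eps\to0}\sum_n\dist\big(\Delta^n(T),\Delta^n(T_\eps)\big)^2<\infty .
\]
So we can take $\gamma=\rho/8$.
\end{proof}

\begin{thm}\label{DSthm}
Let $T$ be tame, with $\log|T|\in L^4$. Suppose that the union of the radial segments contained in $\sigma_0(T)$ has $\mu_T$-measure zero. Then $\Delta^n(T)$ converges to a normal operator whose Brown measure is $\mu_T$.
\end{thm}
\begin{proof}
Let $T_n=\Delta^n(T)=U_nP_n=Q_nU_n$ be the polar decompositions, and put $q_n=q(T_n)$ and $v_n=v(T_n)$. We know that $\sum q_n^2<\infty$ and $\sum v_n<\infty$. Let $K_0$ be the set of nonzero points of $\supp\mu_T$ that lie on no radial segment contained in $\sigma_0(T)$. It is a Borel set. It has full measure, since $\tau\log|T|>-\infty$ excludes an atom at $0$.

Consider functions $\psi(z)=h(z/|z|)\,\phi(|z|^2)$ on $\C\setminus\{0\}$, with $h$ smooth on the unit circle and $\phi\in C_c^\infty(\R)$. Call $\psi$ \emph{admissible} if $F_n=h(U_n)\phi(P_n^2)$ converges.

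\emph{Step 1: the increments of $F_n$.} Put $A_n=P_n^2=U_n^*Q_n^2U_n$ and
\[
B_n=A_{n+1}-A_n=U_n^*Q_n^{1/2}(P_n-Q_n)Q_n^{1/2}U_n .
\]
Then $\|B_n\|_2\le q_n$, and $\|[A_n,B_n]\|_1\le\|[Q_n^2,P_n]\|_1\le16v_n$ by \eqref{binormal}. For selfadjoint $A$ and $B$, Duhamel's formula $e^{it(A+B)}-e^{itA}=i\int_0^te^{i(t-s)(A+B)}Be^{isA}ds$ gives
\[
\|e^{it(A+B)}-e^{itA}-it\,e^{itA}B\|_1\le t^2\big(\|B\|_2^2+\|[A,B]\|_1\big).
\]
By Fourier inversion, $\|\phi(A_{n+1})-\phi(A_n)-\phi'(A_n)B_n\|_1\le C(q_n^2+v_n)$. The Fourier series of $h$ gives $\|h(U_{n+1})-h(U_n)\|_1\le Cv_n$ and $\|[P_n,h(U_n)]\|_2\le Cq_n$. Consequently
\begin{equation}\label{incr}
\|F_{n+1}-F_n\|_1\le C(q_n^2+v_n)+q_n\|G_n\|_2,\qquad G_n=h(U_n)\phi'(A_n).
\end{equation}

\emph{Step 2: admissible functions separate the points of $K_0$.} Points on different rays are separated by taking $h(\zeta)=\zeta$ and $\phi=1$ on $[0,1]$. Let $w\ne w'$ in $K_0$ lie on the same ray. There is a point $z_0=|z_0|\zeta_0\notin\sigma_0(T)$ strictly between them. Take $\gamma$ from Lemma \ref{gap} and put $e_n=1_{[0,\gamma)}(|T_n-z_0|)$.

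Choose $h$ with $h(\zeta_0)=1$ and $h(\zeta)=0$ for $|\zeta-\zeta_0|\ge\gamma/4$. Choose $\phi$ with $\phi(|w|^2)\ne\phi(|w'|^2)$, and with $\phi'(t^2)=0$ whenever $t\in[0,1]$ and $|t-|z_0||\ge\gamma/4$. We have
\[
(T_n-z_0)G_n=U_n[P_n,h(U_n)]\phi'(A_n)+U_nG_n(P_n-|z_0|)+|z_0|(U_n-\zeta_0)G_n .
\]
Therefore
\[
\gamma\|(1-e_n)G_n\|_2\le\|(T_n-z_0)G_n\|_2\le Cq_n+\tfrac\gamma2\|G_n\|_2 .
\]
So $\|G_n\|_2\le C(q_n+\|e_n\|_2)$, which is square summable. By \eqref{incr}, $\psi$ is admissible, and it separates $w$ from $w'$.

\emph{Step 3: conclusion.} Let $n_k,m_k\to\infty$, and consider $N=(T_{n_k})$ and $N'=(T_{m_k})$ in $\cM^\omega$. By Proposition \ref{decay}, both are normal with distribution $\mu_T$, and hence injective. Their unitary factors are $(U_{n_k})$ and $(U_{m_k})$. Thus, for every admissible $\psi$,
\[
\psi(N)=(F_{n_k})=(F_{m_k})=\psi(N').
\]
The set $\{\psi\in L^\infty(\mu_T):\psi(N)=\psi(N')\}$ is a von Neumann subalgebra. Admissible functions are continuous, so by Step 2 and Lindel\"of's theorem countably many of them separate the points of $K_0$. Such a family generates the Borel sets of $K_0$. Hence the subalgebra is all of $L^\infty(\mu_T)$, and $N=N'$. As $n_k$ and $m_k$ were arbitrary, $T_n$ is a Cauchy sequence in $\|\cdot\|_2$. Proposition \ref{decay} identifies its limit.
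\end{proof}

\begin{cor}
If $T$ is tame and $\sigma_0(T)$ has zero area, then the Conjecture holds for $T-z$ for almost every $z\in\C$.
\end{cor}
\begin{proof}
Each $T-z$ is tame, and $\log|T-z|\in L^4$ for almost every $z\notin\sigma_0(T)$. Consider the Borel set of pairs $(w,z)$, $w\neq z$, such that $\sigma_0(T)$ contains a nondegenerate segment that has $w$ as an endpoint and lies on the line through $w$ and $z$. For fixed $w$ its section has zero area, as one sees in polar coordinates centered at $w$. By Fubini's theorem, for almost every $z$ its section is $\mu_T$-null. For these $z$, Theorem \ref{DSthm} applies to $T-z$.
\end{proof}

\section{Examples}

\subsection{Operators from free probability}

\begin{prop}\label{examples}
The following operators are strongly tame:
\begin{enumerate}
\item every $R$-diagonal operator;
\item $X+\eps c$, where $\eps>0$, $c$ is circular, and $X$ is any operator that is $*$-free from $c$;
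\item every nonconstant polynomial in a selfadjoint tuple with finite free Fisher information, for instance in a free semicircular family.
\end{enumerate}
In cases 2 and 3, $\log|T|\in L^4$ holds automatically.
\end{prop}
\begin{proof}
Let $\nu_A$ be the symmetrized distribution of $|A|$, and let $G_A$ be its Cauchy transform. Then $\tau(1_{[0,t]}(|A|))\le2t|G_A(it)|$. If $A$ and $B$ are $*$-free and one of them is $R$-diagonal, then $\nu_{A+B}=\nu_A\boxplus\nu_B$. This is \cite[Proposition 3.5]{HL}, after multiplying the other operator by a free Haar unitary. By subordination \cite{Bi} and symmetry, for each $t>0$ there is $y>0$ with $G_{A+B}(it)=G_B(iy)$.

For $B=-z$ we have $|G_B(iy)|\le1/(2|z|)$. For $B=\eps c$ with $\|c\|_2=1$, the measure $\nu_B$ is semicircular and $|G_B|\le1/\eps$. So $\tau(1_{[0,t]}(|T-z|))$ is at most $t/|z|$ in case 1, and at most $2t/\eps$ in case 2.

In case 3 we follow the degree reduction of Banna and Mai. Let $x$ be the tuple, $(\xi_i)$ its conjugate system and $\partial_i$ the free difference quotients. Let $f$ be a polynomial with a term $a\,x_{i_1}\cdots x_{i_d}$ of top degree, $a\neq0$. Given a projection $e\in W^*(x)$, put $e'=UeU^*$, where $f(x)=U|f(x)|$, so that $\|f(x)^*e'\|_2=\|f(x)e\|_2$. By \cite[Corollary 3.5]{BM}, the polynomial $f_1=(\tau(e'\,\cdot)\otimes\mathrm{id})\,\partial_{i_1}f$ satisfies
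\[
\|f_1(x)e\|_2^2\le8\,\|\xi_{i_1}\|_2\,\|f_1(x)\|\,\|f(x)e\|_2 .
\]
Its coefficients are bounded in terms of those of $f$, and $a\,\tau(e)\,x_{i_2}\cdots x_{i_d}$ is one of its terms of top degree. After $d$ steps we get $|a|\,\tau(e)^{d+1/2}\le C\|f(x)e\|_2^{2^{-d}}$. Apply this to $f-z$ and $e=1_{[0,t]}(|f(x)-z|)$. It gives $\tau(e)\le Ct^\beta$ for some $\beta>0$, uniformly for $z$ in bounded sets.

In cases 2 and 3 the bounds hold at $z=0$, which gives the last assertion.
\end{proof}

\subsection{DT-operators and matrices}

Let $\mu$ be a compactly supported probability measure on $\C$, and let $a>0$. We recall some facts from \cite{DH}. A $\mathrm{DT}(\mu,a)$-operator has spectrum $\supp\mu$ and Brown measure $\mu$. It can be realized as the sum of a normal operator with distribution $\mu$ and an operator of $2$-norm $a/\sqrt2$. For every $k$, it has the $*$-distribution of an upper triangular $k\times k$ operator matrix with $\mathrm{DT}(\mu,a/\sqrt k)$-operators on the diagonal.

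\begin{prop}
Every $\mathrm{DT}(\mu,a)$-operator $T$ is tame. Hence the Conjecture holds for $T$ if $\supp\mu$ contains neither $0$ nor a radial segment.
\end{prop}
\begin{proof}
In the $k\times k$ model, let $S=\mathrm{diag}(k,k^2,\dots,k^k)$ and $T'=STS^{-1}$. There is a normal $N$ with $\mu_N=\mu$ and $\|T'-N\|_2\le Ck^{-1/2}$. We have $s_{T-z}\ge k^{-k}s_{T'-z}$, and the function $\log(x^2+\eta^2)$ has Lipschitz constant $1/\eta$. Since $\mu_{T'}=\mu_N$, \eqref{mirsky} gives
\[
\kappa_T(k^{-k}\eta)\le\kappa_{T'}(\eta)\le\kappa_N(\eta)+Ck^{-1/2}/\eta\le C(\eta+k^{-1/2}/\eta).
\]
With $\eta=k^{-1/4}$ and $k=\lfloor\sqrt u\rfloor$, we get $\kappa_T(e^{-u})=O(u^{-1/8})$. Now
\[
\int_{|z|\le2}\tau(-\log|T-z|-u)_+\,dz\le\kappa_T(e^{-u}),\qquad x_+^p=p(p-1)\int_0^\infty u^{p-2}(x-u)_+\,du .
\]
So $T$ is tame with any $p\in(1,9/8)$. The last assertion follows from Theorem \ref{DSthm}.
\end{proof}

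\begin{rem}
Every matrix is strongly tame, because the least singular value of $T-z$ is locally bounded below by a multiple of $|\det(T-z)|$. So Theorem \ref{DSthm} gives a proof without stable manifolds that $\Delta^n(T)$ converges for invertible matrices. The general matrix case reduces to this one by \cite{AMS}, as explained in \cite{APS3}.\EOE
\end{rem}

\begin{rem}
The Brown measure of the circular operator is uniform on the unit disc, so Theorem \ref{DSthm} does not apply to it. Propositions \ref{basic} and \ref{decay} give $\sum_{k=n}^{2n}\|\Delta^{k+1}(c)-\Delta^k(c)\|_2=O(\log^2n)$, which is not enough for convergence. By Theorem \ref{twosided}, the Conjecture for $c$ is equivalent to the convergence of $|\Delta^n(c)|$.\EOE
\end{rem}

\section{The proof of Theorem \ref{key}.}\label{proofsec}

In this section $X\in\cM$ is invertible and the constants depend only on $\la$. For selfadjoint $L\in\cM$, the map $\ad_L(Y)=LY-YL$ is a bounded selfadjoint operator on $L^2(\cM)$. Real even functions of $\ad_L$ preserve selfadjointness, and real odd functions of $\ad_L$ send selfadjoint elements to skew-adjoint ones.

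\subsection{The derivative of $\Delta_\la$ along a similarity orbit}

Given a selfadjoint $Y\in\cM$, put
\[
X(t)=e^{tY}Xe^{-tY}=U_tP_t,\qquad P_t=|X(t)|,\qquad a_t=\ad_{\log P_t},\qquad\tilde Y_t=U_t^*YU_t .
\]
The failure of $Y$ to commute with $X(t)$ is measured by
\[
J(X,Y)^2=\int_0^1\Big(\|Y-\tilde Y_t\|_2^2+\|\tanh(a_t/2)Y\|_2^2\Big)\,dt .
\]

\begin{prop}\label{jacobi}
Let $R=P_1^\la e^YP_0^{-\la}$, so that $\Delta_\la(X(1))=R\,\Delta_\la(X)\,R^{-1}$. Then
\begin{gather}
r(R)^2+c\,J(X,Y)^2\le\|Y\|_2^2,\label{defect}\\
\|X(1)-X\|_2\le3\max(\|X\|,\|X(1)\|)\,J(X,Y).\label{move}
\end{gather}
\end{prop}
\begin{proof}
Let $R(t)=P_t^\la e^{tY}P_0^{-\la}$. Omitting $t$, we have
\[
Z:=R'R^{-1}=(P^\la)'P^{-\la}+e^{\la a}Y .
\]
Since $(RR^*)'=ZRR^*+RR^*Z^*$, the derivative of $r(R(t))^2$ is $2\tau(\log|R^*|\,\re Z)$. As $R(0)=1$, it follows that
\begin{equation}\label{length}
r(R(1))\le\int_0^1\|\re Z\|_2\,dt .
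\end{equation}

Let $p_l$ and $p_r$ denote left and right multiplication by $P$ on $L^2(\cM)$. They commute, and $p_l/p_r=e^a$. From $X'=YX-XY$ we obtain
\[
(P^2)'=2P\tilde YP-P^2Y-YP^2=2p_lp_r\big(\tilde Y-\cosh(a)Y\big).
\]
As in \cite[Section 5]{APS2}, we apply the Daleckii--Krein formula $(P^\la)'=\frac{p_l^\la-p_r^\la}{p_l^2-p_r^2}(P^2)'$. It gives
\[
Z=\frac{e^{\la a}-1}{\sinh a}\big(\tilde Y-\cosh(a)Y\big)+e^{\la a}Y .
\]
Keeping the even parts of these functions of $a$, we find
\[
\re Z=(1-\la)\,\alpha Y+\la\,\beta\tilde Y,\qquad\alpha=\frac{\sinh((1-\la)a)}{(1-\la)\sinh a},\qquad\beta=\frac{\sinh(\la a)}{\la\sinh a}.
\]
Here $0\le\alpha,\beta\le1$. Since $\|\tilde Y\|_2=\|Y\|_2$,
\[
\|Y\|_2^2-\|\re Z\|_2^2=(1-\la)\langle(1-\alpha^2)Y,Y\rangle+\la\langle(1-\beta^2)\tilde Y,\tilde Y\rangle+\la(1-\la)\|\alpha Y-\beta\tilde Y\|_2^2 .
\]
As a function of a real variable $a$, the quotient $(1-\alpha^2)/\tanh^2(a/2)$ is positive and has positive limits at $0$ and $\pm\infty$. So the right side is at least $c\,\|\tanh(a/2)Y\|_2^2$. It is also at least $c\,\|Y-\tilde Y\|_2^2$, because
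\[
Y-\tilde Y=(\alpha Y-\beta\tilde Y)+(1-\alpha)Y-(1-\beta)\tilde Y,
\]
and $(1-x)^2\le1-x^2$ on $[0,1]$. Together with \eqref{length} and the Cauchy--Schwarz inequality, this proves \eqref{defect}.

For \eqref{move}, write
\[
U^*X'=(\tilde Y-Y)P+[Y,P]=(\tilde Y-Y)P-(p_l+p_r)\tanh(a/2)Y
\]
and integrate. The three lines theorem gives $\|P_t\|\le\max(\|X\|,\|X(1)\|)$.
\end{proof}

\begin{lem}\label{tanh}
If $L,L',Y\in\cM$ are selfadjoint, then
\[
\|\tanh(\ad_L/2)Y-\tanh(\ad_{L'}/2)Y\|_1\le\|L-L'\|_2\,\|Y\|_2 .
\]
\end{lem}
\begin{proof}
H\"older's inequality gives $\|e^{iuL}Ye^{-iuL}-e^{iuL'}Ye^{-iuL'}\|_1\le2|u|\,\|L-L'\|_2\|Y\|_2$. Now use the identities
\[
\tanh\frac x2=2\int_0^\infty\frac{\sin ux}{\sinh\pi u}\,du,\qquad\int_0^\infty\frac{u}{\sinh\pi u}\,du=\frac14 .\qedhere
\]
\end{proof}

\subsection{One step of the two-sided iteration}

Let $X_1=\Delta_\la(X)$ and $G=|X_1^*|^{-\la}|X|^\la$, so that $\Theta_\la(X)=GXG^{-1}$. Write the polar decomposition of $G$ as $G=We^Y$, and put
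\[
y(X)=\|Y\|_2,\qquad J(X)=J(X,Y),\qquad w(X)=\|W-1\|_1 .
\]
These three numbers depend only on the unitary orbit of $X$.

\begin{prop}\label{onestep}
Let $X$ be an invertible contraction. Then:
\begin{enumerate}
\item $y(X)^2\le r(X)^2-r(\Theta_\la X)^2$.
\item $y(\Theta_\la X)^2+c\,J(X)^2\le y(X)^2$.
\item $w(X)\le J(X)+y(X)^2$ and $\|\Theta_\la X-X\|_1\le5\big(J(X)+y(X)^2\big)$.
\item If $\la=1/2$, then $v(X)\le w(X)+w(X^*)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $g(H)=X^*HX$ is an isometry of the positive cone. By \eqref{convex}, the maps $F_\pm(H)=H\#_\la\,g^{\pm1}(H)$ are nonexpansive. For invertible $S$,
\[
F_+(S^*S)=S^*|SXS^{-1}|^{2\la}S,\qquad F_-(S^*S)=S^*|(SXS^{-1})^*|^{-2\la}S,
\]
and $\delta(S^*S,g(S^*S))=r(SXS^{-1})$. Put
\[
H_0=1,\quad H_1=F_+(H_0),\quad H_2=F_-(H_1),\quad H_3=F_+(H_2),\quad H_4=F_-(H_3).
\]
The formulas above give $H_1=|X|^{2\la}$ and $H_2=G^*G=e^{2Y}$. They also give $y(X)=\delta(H_0,H_2)$ and $y(\Theta_\la X)=\delta(H_2,H_4)$.

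1. We have $\delta(H_0,H_1)=\la r(X)$, $\delta(H_0,g^{-1}H_1)=(1-\la)r(X)$ and $\delta(H_1,g^{-1}H_1)=r(X_1)$. By \eqref{cat},
\[
y(X)^2\le\la(1-\la)\big(r(X)^2-r(X_1)^2\big).
\]
Finally, $r(\Theta_\la X)\le r(X_1)\le r(X)$ by Proposition \ref{basic}.

2. In the notation of Proposition \ref{jacobi}, $\delta(H_2,H_4)\le\delta(H_1,H_3)=r(R)$. Now use \eqref{defect}.

3. Let $|X|^\la e^{-tY}=\Omega_tB_t$ be the polar decomposition. Then $\Omega_0=1$. Also $\Omega_1=W$, because $|X|^\la e^{-Y}=|X_1^*|^\la W$. The skew-adjoint operator $K=\Omega^*\Omega'$ satisfies $KB+B'=-BY$. Subtracting the adjoint equation gives $KB+BK=YB-BY$, that is,
\[
K_t=-\tanh(\ad_{\log B_t}/2)\,Y .
\]
We have $B_t^2=e^{-tY}F_+(1)e^{-tY}$ and $P_t^{2\la}=e^{-tY}F_+(e^{2tY})e^{-tY}$. By \eqref{emi}, for $0\le t\le1$,
\[
\|\log B_t-\la\log P_t\|_2\le\delta\big(F_+(1),F_+(e^{2tY})\big)\le y(X).
\]
Lemma \ref{tanh} now gives $\|K_t\|_1\le\|\tanh(\la a_t/2)Y\|_2+y(X)^2$. Integration proves the bound for $w(X)$. Since $\Theta_\la X=WX(1)W^*$, the operator $X(1)$ is a contraction. So \eqref{move} gives $\|\Theta_\la X-X\|_1\le3J(X)+2w(X)$.

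4. Let $X=UP=QU$ be the two polar decompositions. Then $|X_1^*|^2=P^{1/2}QP^{1/2}$, so
\[
e^{2Y}=P^{1/2}(P^{1/2}QP^{1/2})^{-1/2}P^{1/2}.
\]
This is the unique positive solution $E$ of $EQE=P$. Replacing $X$ by $X^*$ exchanges $P$ and $Q$, and therefore replaces $Y$ by $-Y$. Let $B$ be the positive square root of $e^{-Y}Pe^{-Y}=e^YQe^Y$. As in item 3, $P^{1/2}e^{-Y}=WB$ and $Q^{1/2}e^Y=W_*B$, where $W_*$ is the unitary associated with $X^*$. Hence
\[
\Delta(X)=P^{1/2}Q^{1/2}U=WB^2W_*^*U .
\]
So $U(\Delta X)=WW_*^*U$, which proves the claim.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{key}]
1. The invertible operators are norm dense in $\cM$, and $\Delta_\la$ is norm continuous. By Fatou's lemma we may therefore assume that $X$ is invertible. Let $X_n=\Delta_\la^n(X)$ and $Y_0=\log|S|$. Define $Y_{n+1}=\log|R_n|$, where $R_n$ is the operator that Proposition \ref{jacobi} associates with $(X_n,Y_n)$. By induction, $\Delta_\la^n(X')$ is unitarily equivalent to $e^{Y_n}X_ne^{-Y_n}$. By \eqref{move} and \eqref{defect},
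\[
\dist\big(X_n,\Delta_\la^n(X')\big)^2\le C\max(\|X\|,\|X'\|)^2\big(\|Y_n\|_2^2-\|Y_{n+1}\|_2^2\big),
\]
and the sum telescopes.

2. Put $y_k=y(Z_k)$ and $J_k=J(Z_k)$. By items 1 and 2 of Proposition \ref{onestep}, the sequence $y_k$ is nonincreasing, and
\[
m\,y_{2m}^2\le\sum_{k=m}^{2m-1}y_k^2\le\eps_m,\qquad c\sum_{k\ge2m}J_k^2\le y_{2m}^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{block}
\sum_{k=2m}^{4m-1}(J_k+y_k^2)\le\big(2m\,y_{2m}^2/c\big)^{1/2}+2m\,y_{2m}^2\le C(\eps_m^{1/2}+\eps_m).
\end{equation}
The claim follows from item 3 of Proposition \ref{onestep}.

3. Let $\la=1/2$. By \eqref{block}, the required bound holds for $\sum w(Z_k)$. By \eqref{conj}, the operator $Z_k^*$ is unitarily equivalent to $\Theta^k(T^*)$. In particular $T$ and $T^*$ have the same numbers $\eps_m$. So \eqref{block} for $T^*$ gives the same bound for $\sum w(Z_k^*)$. Item 4 of Proposition \ref{onestep} finishes the proof.
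\end{proof}

\end{document}
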